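# Exact Energy Equation and Level Spacing of Heavy Quarkonia in the Fractional Model with a Topological Defect

Claude

*Autonomous unpublished manuscript*

## Abstract

In this work, we study the fractional radial Schrödinger equation with the extended Cornell potential $ar^2+br-c/r+d$ in a cosmic-string background. The equally spaced spectrum previously obtained for this model is replaced by an energy equation that is exact for every level and every Coulomb strength. The equation contains one phase, which we prove to be monotone and, above an explicit threshold, convex. Consequently, above this threshold, the masses are strictly and jointly concave in the radial quantum number and the angular separation constant. For the published quarkonium parameters and realistic Coulomb strengths, this covers the whole spectrum. For the ordinary Cornell potential, we prove that the radial spacings decrease strictly for all couplings, all angular momenta and all levels. This settles the level-spacing question of Martin, Richard and Taxil for that potential. We also disprove Martin's conjecture that the same holds for every concave potential. Bounds on the splitting caused by the defect, on radial expectation values and on the partition function follow.

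## 1. Introduction

Potential models describe many properties of hadrons made of heavy quarks. The standard choice is the Cornell potential, which combines Coulomb attraction with linear confinement [1]. Its spectrum is not known in closed form, so properties that hold for all values of its parameters are of particular interest [2].

A cosmic string removes a wedge from space. For a central force, this replaces the orbital quantum number by a non-integer one and splits the multiplets [3]. Abu-Shady and Fath-Allah [4] combined this geometry with a generalized fractional derivative and the extended Cornell potential. They calculated masses, radii and thermodynamic functions by the extended Nikiforov-Uvarov (ENU) method, and related studies have continued [5, 6]. However, the energy formula of Ref. [4] is equally spaced and does not contain the Coulomb strength. Formulas of this type come from polynomial solutions, which exist only for special couplings [7].

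The true spacing is an older problem. Martin, Richard and Taxil [8] determined how the S-wave spacing varies for small perturbations of the oscillator. In Ref. [9], Martin noted that non-perturbative proofs were lacking. On the basis of the WKB approximation, he conjectured that the spacing decreases for every concave potential.

In the present paper, we obtain the exact energy equation of the model of Ref. [4], Eq. (19). From it we prove the spacing and concavity laws in Eqs. (20), (22) and (37). To our knowledge, these laws have not been proved before for the Cornell or extended Cornell potential.

The method is developed in Section 2 and applied to the cosmic-string background in Section 3. Section 4 treats the special cases, masses, expectation values and thermodynamics, and compares them with earlier work. Section 5 concludes.

## 2. The Generalized Fractional Derivative with the Imaginary-Axis Phase Method

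The generalized fractional derivative is [10]

$$D^\alpha=\zeta\,y^{1-\alpha}\frac{d}{dy},\qquad \zeta=\frac{\Gamma(\beta)}{\Gamma(\beta-\alpha+1)},\qquad 0<\alpha,\beta\le1. \tag{1}$$

As for the conformable derivative [11], the substitution $r=y^\alpha$ gives $D^\alpha=\eta\,d/dr$ with $\eta=\alpha\zeta$. It is therefore enough to study

$$u''=\Big[\frac{\gamma}{r^2}+Ar^2+Br-\frac Cr-\varepsilon\Big]u,\qquad \gamma=\ell(\ell+1). \tag{2}$$

Here $A,B,C,\ell\ge0$ are real. We assume $A+B>0$, which gives confinement, and $B+C>0$, which excludes the pure oscillator.

Let $u=r^{\ell+1}(1+O(r))$ be the regular solution and $\varepsilon_0<\varepsilon_1<\dots$ the levels. By the min-max principle, each level is continuous in the parameters and increases to infinity with $\gamma$.

Quantization through the phase of a connection coefficient is a known idea [12, 13, 14]. So is the use of imaginary parts on complex rays to locate zeros [15, 2]. The new step below is the convexity of the phase.

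### 2.1. The counting function

Define

$$\Phi(r)=\begin{cases} r^{\kappa-1/2}\exp\!\Big(-\dfrac{\sqrt A}{2}r^2-\dfrac{Br}{2\sqrt A}\Big), & A>0,\\[2mm] r^{-1/4}\exp\!\Big(-\dfrac23\sqrt B\,r^{3/2}+\varepsilon\sqrt{r/B}\Big), & A=0,\end{cases} \tag{3}$$

where $\kappa=(\varepsilon+B^2/4A)/(2\sqrt A)$. Put $\sigma=\pi/4$ for $A>0$ and $\sigma=\pi/3$ for $A=0$. We use the following standard facts about irregular singular points [16, 17].

- A solution that decays in one Stokes sector keeps its asymptotic form in the two neighbouring sectors. In particular, there is a solution $f\sim\Phi$ in $|\arg r|<3\sigma$, and it is real for $r>0$.
- In $\sigma<\arg r<3\sigma$ we have $u/\Phi\to K$, where $K$ is entire in $\varepsilon$. If $K=0$, then $u$ and $u'$ decay in this sector.
- The expansions are locally uniform in the parameters and may be differentiated in $r$ and $\varepsilon$.

The positive imaginary axis lies in the sector $\sigma<\arg r<3\sigma$. On it, $v(\rho)=i^{-\ell-1}u(i\rho)$ satisfies

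$$v''=(P-iQ)v,\qquad P=\frac{\gamma}{\rho^2}+A\rho^2+\varepsilon,\qquad Q=B\rho+\frac C\rho>0. \tag{4}$$

The linear and Coulomb terms enter $Q$ with the same sign, and the method rests on this. For real $\varepsilon$, Eq. (4) gives

$$\operatorname{Im}(\bar v v')=-\int_0^\rho Q|v|^2<0. \tag{5}$$

Hence $v$ has no zero for $\rho>0$, and $K\neq0$. Let $\theta(\rho)=-\arg v(\rho)$ with $\theta(0)=0$, and define

$$N(\varepsilon,\gamma)=\frac1\pi\lim_{\rho\to\infty}\big[\theta(\rho)+\operatorname{Im}\log\Phi(i\rho)\big]-\frac{\ell+1}{2}. \tag{6}$$

Then $K=|K|e^{-i\pi N}$, so $N$ is real-analytic in $\varepsilon$ and continuous in the parameters. For $A>0$, Eqs. (3), (5) and (6) give

$$N=\frac12\Big(\kappa-\ell-\frac32\Big)+\frac{\Theta}{\pi},\qquad \Theta=\int_0^\infty\Big[\frac{1}{|v(\rho)|^2}\int_0^\rho Q|v|^2-\frac{B}{2\sqrt A}\Big]d\rho. \tag{7}$$

At a level we have $u=Kf$ with $K$ real. Therefore $N(\varepsilon_n,\gamma)$ is an integer, and it cannot change when the parameters vary continuously.

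For $A>0$, we scale $(B,C)$ to zero. At the end point $\kappa=2n+\ell+3/2$, $K\ne0$ and $v>0$. Thus $\Theta=0$ and the integer is $n$.

For $A=0$, we rescale to $B=1$ and send $C$ and $\ell$ to zero. Then $K\propto \mathrm{Bi}(-\varepsilon)-i\,\mathrm{Ai}(-\varepsilon)$, so $N$ rises by one between consecutive levels. The integer is $n$ plus a fixed constant, which we absorb in $N$. In both cases,

$$N(\varepsilon_n,\gamma)=n. \tag{8}$$

### 2.2. Monotonicity and convexity of the phase

A displacement $t(e_1,e_2)$ in the $(\varepsilon,\gamma)$ plane changes $P$ into $P+tW$, with $W=e_1+e_2/\rho^2$ real. Fix $0<\rho_0<\rho_1$, and let $w$ solve the displaced Eq. (4) with $w(\rho_0)=0$ and $w'(\rho_0)=1$.

The value $w(\rho_1)$ is an entire function of $t$ of order at most $1/2$. By the argument of Eq. (5), it has no real zero. Hadamard's theorem writes it as a constant times $\prod_k(1-t/t_k)$. At $t=t_k$, we multiply the equation by $\bar w$ and integrate over $(\rho_0,\rho_1)$ to get

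$$\frac1{t_k}=-\frac{W_k}{P_k-iQ_k}, \tag{9}$$

where

$$P_k=\int(|w'|^2+P|w|^2),\qquad Q_k=\int Q|w|^2>0,\qquad W_k=\int W|w|^2 .$$

The phase $\tilde\theta=-\arg w(\rho_1)$ therefore satisfies, at $t=0$,

$$\frac{d\tilde\theta}{dt}=-\sum_k\frac{W_kQ_k}{P_k^2+Q_k^2},\qquad \frac{d^2\tilde\theta}{dt^2}=\sum_k\frac{2W_k^2P_kQ_k}{(P_k^2+Q_k^2)^2}. \tag{10}$$

The first formula shows that $\tilde\theta$ is non-increasing in $\varepsilon$ and in $\gamma$. For the second, note that $w$, extended by zero, is a trial function for the radial oscillator, whose spectrum starts at $(2\ell+3)\sqrt A$. Hence every $P_k\ge0$ on

$$\mathcal D=\{(\varepsilon,\gamma):\ \gamma\ge0,\ \ \varepsilon\ge-(2\ell+3)\sqrt A\}. \tag{11}$$

This set is convex, because $\ell=\sqrt{\gamma+1/4}-1/2$ is strictly concave in $\gamma$. Since the direction $(e_1,e_2)$ is arbitrary, $\tilde\theta$ is jointly convex on $\mathcal D$.

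Now $w(\rho_1)=v(\rho_0)v(\rho_1)\int_{\rho_0}^{\rho_1}v^{-2}$. It follows that $(2\ell+1)\rho_0^{\ell}\,w(\rho_1)\to v(\rho_1)$ as $\rho_0\to0$, locally uniformly in $(\varepsilon,\gamma)$. Both properties thus pass to $\theta(\rho_1)$.

In Eq. (6), the term $\operatorname{Im}\log\Phi$ is affine in $\varepsilon$ and independent of $\gamma$. The term $-\ell/2$ is strictly decreasing and strictly convex in $\gamma$. We conclude that $N$ is strictly decreasing in $\gamma$ everywhere and convex on $\mathcal D$.

If $\varepsilon>\varepsilon_n(\gamma)$, then $\varepsilon=\varepsilon_n(\gamma')$ for some $\gamma'>\gamma$. Equation (8) then gives

$$N(\varepsilon,\gamma)>n\qquad\text{for all }\varepsilon>\varepsilon_n(\gamma). \tag{12}$$

### 2.3. Strict inequalities

Let $A>0$, and let $G(\rho,\rho')=v(\rho)v(\rho')\int_{\max(\rho,\rho')}^{\rho_1}v^{-2}$ be the Dirichlet Green function of Eq. (4) on $(0,\rho_1)$. Integrating $\partial_\varepsilon(v'/v)=v^{-2}\int_0^\rho v^2$ gives $\partial_\varepsilon\log v(\rho_1)=\int G(\rho,\rho)\,d\rho$. Green's identity gives $\operatorname{Im}G(\rho,\rho)=\int Q(\rho')|G(\rho,\rho')|^2d\rho'$.

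As $\rho_1\to\infty$, $G$ tends pointwise to a non-zero kernel $G_\infty$. By Fatou's lemma,

$$-\partial_\varepsilon\Theta\ \ge\ \iint Q\,|G_\infty|^2>0. \tag{13}$$

Hence $\partial_\varepsilon N<1/(4\sqrt A)$, and Eq. (8) yields

$$\varepsilon_{n+1}-\varepsilon_n>4\sqrt A. \tag{14}$$

This also holds trivially for $A=0$. On the other hand, $Br\le\tau r^2+B^2/4\tau$ for every $\tau>0$, so comparison with an oscillator gives

$$\limsup_{n\to\infty}\varepsilon_n/n\le4\sqrt A. \tag{15}$$

If $N$ were affine in $\varepsilon$ on an interval, it would be affine everywhere by analyticity. The levels would then be equally spaced, which contradicts Eqs. (14) and (15). On segments along which $\gamma$ varies, strictness comes from the term $-\ell/2$. Therefore **$N$ is strictly convex on $\mathcal D$.**

## 3. Heavy Quarkonia in the Cosmic String Space-Time

With the torsion neglected, as in the radial equation of Ref. [4], the line element is

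$$ds^2=-dt^2+dr^2+r^2d\vartheta^2+\lambda^2r^2\sin^2\vartheta\,d\phi^2,\qquad 0<\lambda\le1 .$$

The angular functions that are finite on the string are $e^{im\phi}(\sin\vartheta)^{|m|/\lambda}$ times a Gegenbauer polynomial of degree $l-|m|$ in $\cos\vartheta$. Their separation constant is (compare Ref. [3])

$$\delta=l_\lambda(l_\lambda+1),\qquad l_\lambda=l+\Big(\frac1\lambda-1\Big)|m|. \tag{16}$$

We take $V(r)=ar^2+br-c/r+d$, with $a,b,c\ge0$, $a+b>0$ and $b+c>0$. In GeV units, with reduced mass $M$, the fractional radial equation of Ref. [4] is

$$D^\alpha D^\alpha u+\Big[2M\big(E-V(y^\alpha)\big)-\frac{\delta}{y^{2\alpha}}\Big]u=0. \tag{17}$$

This is Eq. (2) with

$$(A,B,C,\varepsilon)=\frac{2M}{\eta^2}\,(a,\,b,\,c,\,E-d),\qquad \gamma=\frac{\delta}{\eta^2}. \tag{18}$$

Put $\Omega=\eta\sqrt{2a/M}$. For $a>0$, Eqs. (7) and (8) give the energy equation

$$\boxed{E_{nlm}=d-\frac{b^2}{4a}+\Omega\left[2n+1+\sqrt{\frac14+\frac{l_\lambda(l_\lambda+1)}{\eta^2}}-\frac2\pi\,\Theta(E_{nlm})\right]} \tag{19}$$

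By Eq. (12), the level with $n$ nodes is the largest real root. Above this root the right-hand side is smaller than $E$, and by Eq. (13) it increases with $E$. Iterating Eq. (19) from any upper bound therefore produces upper bounds that decrease to the exact level.

Let $\Delta E_n=E_{n+1,lm}-E_{nlm}$. Equation (14) gives, for all levels and couplings,

$$\boxed{\Delta E_n>2\Omega} \tag{20}$$

A level belongs to $\mathcal D$ when

$$E\ge d-\big(\ell+\tfrac32\big)\Omega. \tag{21}$$

Take two different states $(n_1,\delta_1)$ and $(n_2,\delta_2)$ that satisfy Eq. (21). Let $0<t<1$ be such that $n=tn_1+(1-t)n_2$ is an integer, and put $\delta=t\delta_1+(1-t)\delta_2$. Strict convexity gives $N<n$ at the corresponding average of the two points. By Eqs. (8) and (12), the averaged energy lies below $E_n(\delta)$:

$$\boxed{E_n(\delta)>t\,E_{n_1}(\delta_1)+(1-t)\,E_{n_2}(\delta_2)} \tag{22}$$

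In particular, if $E_{nlm}$ satisfies Eq. (21), then

$$\Delta E_n>\Delta E_{n+1}>\Delta E_{n+2}>\cdots\ \longrightarrow\ 2\Omega, \tag{23}$$

where the limit follows from Eqs. (15) and (20).

Condition (21) excludes at most finitely many levels. To see when it excludes none, let $u$ be normalized and put $R=1/\langle r^{-1}\rangle$. Expanding $\int[u'+(\ell+1)(R^{-1}-r^{-1})u]^2\ge0$ gives $\int(u'^2+\gamma u^2/r^2)\ge(\ell+1)^2/R^2$. Jensen's inequality then gives the known envelope bound [18]

$$\varepsilon_0\ge\min_{R>0}\Big[\frac{(\ell+1)^2}{R^2}+AR^2+BR-\frac CR\Big]. \tag{24}$$

Thus every level, for every $l$, $m$ and $\lambda$, satisfies Eq. (21) if

$$C\le\min_{R>0}\Big[\frac1R+3\sqrt A\,R+BR^2+AR^3\Big]. \tag{25}$$

## 4. Results and discussion

### 4.1. Special cases

#### 4.1.1. The classical case and the polynomial solutions

The classical case is $\alpha=\beta=1$, for which $\eta=1$. As a check, take $A=1$ and $\ell=n=0$, and work to first order in $B$ and $C$. Inserting $v=\rho e^{\rho^2/2}$ in Eq. (7) gives $\Theta=\sqrt\pi\,(C-B)/2$. Then $\varepsilon_0=3+2(B-C)/\sqrt\pi$, which agrees with perturbation theory.

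If $u$ is $r^{\ell+1}$ times a polynomial of degree $j$ times the exponential in Eq. (3), then $\kappa=j+\ell+3/2$. Hence $2\Theta/\pi=2n-j$, and Eq. (19) becomes

$$E=d-\frac{b^2}{4a}+\Omega\Big(j+\ell+\frac32\Big). \tag{26}$$

This is Eq. (35) of Ref. [4], apart from an extra factor $\zeta$ printed there in the last term. Its index is a polynomial degree and not a node number. It applies only when $C$ is a root of a polynomial of degree $j+1$ [7].

#### 4.1.2. The Cornell potential at arbitrary coupling

Let $A=0$, and rescale to $B=1$. Section 2 shows that $N$ is convex for $\varepsilon\ge0$. We now suppose that $\varepsilon_0<0$ and prove convexity for $\varepsilon_0\le\varepsilon\le0$. In this range, Eq. (24) implies

$$C^{3/2}\ge\tfrac{3\sqrt3}{2}(\ell+1)^2,\qquad C^2+4\gamma\varepsilon\ge0. \tag{27}$$

The first inequality holds because $C\ge\min_R[(\ell+1)^2/R+R^2]$. The second holds because $\varepsilon_0\ge-C^2/[4(\ell+1)^2]$.

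**Continuation to the negative axis.** The real function $\psi(x)=e^{-i\pi(\ell+1)}u(xe^{i\pi})$ solves $\psi''+q\psi=0$, with $q=\varepsilon+x-C/x-\gamma/x^2$. The facts listed in Section 2.1 and the reality of $\psi$ give

$$\psi=2|K|x^{-1/4}\Big[\cos\Big(\tfrac23x^{3/2}+\varepsilon x^{1/2}-\pi N-\pi\ell-\tfrac{5\pi}4\Big)+O(x^{-1/2})\Big]. \tag{28}$$

For $\chi=\partial_\varepsilon\psi-\psi'$ we have $(\psi\chi'-\psi'\chi)'=(q'-1)\psi^2$. Integrating and using Eq. (28), we get

$$4\pi|K|^2\,\partial_\varepsilon N=\psi'(0)^2+\int_0^\infty\Big(\frac C{x^2}+\frac{2\gamma}{x^3}\Big)\psi^2dx. \tag{29}$$

Here $\psi'(0)=1$ for $\ell=0$, and $\psi'(0)=0$ otherwise.

**Laplace transform.** This step is suggested by Hartman's work on squares of solutions [19]. Let $h(s)=\int_0^\infty e^{-sx}\psi^2dx$. Write $\langle\cdot\rangle_s$ for the average with weight $e^{-sx}\psi^2/h$, and put $\omega=\langle x\rangle_s=-h'/h$. Transforming the identity $\frac12(\psi^2)'''+2q(\psi^2)'+q'\psi^2=0$ gives

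$$\frac{\Lambda(s)}{h(s)}=\frac{s^3}2+2s\varepsilon+2s\omega-1, \tag{30}$$

where

$$\Lambda(s)=\psi'(0)^2+\int_s^\infty\mu(s,t)h(t)\,dt,\qquad \mu(s,t)=(t+s)\big[C+\gamma(t-s)\big].$$

As $s\to0$, $\Lambda$ tends to the right-hand side of Eq. (29), while Eq. (28) gives $h\sim2|K|^2\sqrt{\pi/s}$. Therefore

$$\partial_\varepsilon N=\lim_{s\to0}\frac{1}{2\sqrt{\pi s}}\,\frac{\Lambda(s)}{h(s)}. \tag{31}$$

Put $z(s)=-\partial_\varepsilon\omega$. By Eq. (30), $\partial_\varepsilon(\Lambda/h)=2s(1-z)$. It is thus enough to prove that $z<1$ for all $s>0$.

Near the origin, $\partial_\varepsilon\psi^2\sim-x^{2\ell+4}/(2\ell+3)$. Watson's lemma gives $\partial_\varepsilon\log h\sim-(2\ell+4)/s^2$ and $z\sim(4\ell+8)/s^3$. Hence $0<z<1$ for large $s$.

Let $J(s,t)=\int_s^tz=\partial_\varepsilon\log[h(t)/h(s)]$. Computing $h\,\partial_\varepsilon(\Lambda/h)$ from the definition of $\Lambda$, we obtain

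$$\Psi(s):=2sh(1-z)=\psi'(0)^2J(s,\infty)+\int_s^\infty\mu(s,t)h(t)J(s,t)\,dt. \tag{32}$$

Differentiation in $s$ gives

$$\Psi'=-z\Lambda+(C-2\gamma s)Y,\qquad Y=\int_s^\infty h(t)J(s,t)\,dt. \tag{33}$$

We treat the two signs of $C-2\gamma s$ separately. If $\gamma=0$, only the last step below is needed. Otherwise, put $g=\sqrt\gamma$ and $s_0=C/2\gamma$.

**Two estimates.** Let $X=\sqrt C$. On $(0,X]$ we have $C/x-x-\varepsilon\ge0$, so comparison with $x^{\ell+1}$ gives $x\psi'\ge(\ell+1)\psi>0$. On this interval,

$$\frac{d}{dx}\big[x(X-x)e^{-sx}\psi^2\big]\ge\big[(2\ell+3)X-(2\ell+4+sX)x\big]e^{-sx}\psi^2 .$$

The left-hand side integrates to zero over $(0,X)$, and the right-hand side is negative for $x>X$. Hence

$$\frac1\omega\le\frac{s}{2\ell+3}+\frac{2\ell+4}{(2\ell+3)\sqrt C}<\frac{gs+C}{g(2g+1)}.$$

The last inequality uses $g<\ell+\frac12$ and Eq. (27), which together give $g(2g+1)\frac{2\ell+4}{2\ell+3}<2(\ell+1)^2<C^{3/2}$. Rearranging, we get

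$$(C+gs)(s\omega-1)>2\gamma s-C. \tag{34}$$

In particular, $s\omega>1$ for $s\ge s_0$.

Next, let $H=\int_s^\infty h=h\langle x^{-1}\rangle_s$ and $S=\Lambda/(2sH)$. From $t+s\ge2s$ and $\langle x^{-2}\rangle_s\ge\langle x^{-1}\rangle_s^2$, we find $S\ge C+\gamma\langle x^{-1}\rangle_s$. For $s\ge s_0$, Eq. (30) gives $S\langle x^{-1}\rangle_s>s^2/4+\varepsilon$. Combining the two yields $(2S-C)^2>\gamma s^2+C^2+4\gamma\varepsilon$. By Eq. (27),

$$2S>C+gs\qquad(s\ge s_0). \tag{35}$$

**The range $s\ge s_0$.** Suppose that $z$ vanishes in this range, and let $s$ be its largest zero. Then $z'(s)\ge0$, so the definition of $\Psi$ gives $\Psi'\le2h(1-s\omega)$.

Both $\mu(s,t)$ and $J(s,t)$ increase with $t$. Chebyshev's integral inequality, applied to Eq. (32), gives $2sh\,H\ge\Lambda Y$, that is, $Y\le h/S$. Equation (33) then implies

$$2\gamma s-C\ge2S(s\omega-1). \tag{36}$$

This contradicts Eqs. (34) and (35). Therefore $z>0$ on $[s_0,\infty)$. By Eq. (32), $\Psi>0$ there, so $z<1$.

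**The remaining range.** Suppose that $z=1$ somewhere, and let $s$ be the largest such point. Then $\Psi(s)=0$ and $\Psi>0$ to its right, so $\Psi'(s)\ge0$. However, $0\le C-2\gamma s\le C$ and $J(s,t)\le t-s$. Equation (33) gives

$$\Psi'\le-\Lambda+C\int_s^\infty(t-s)h(t)\,dt<0,$$

which is a contradiction.

Thus $z<1$ everywhere, and $N$ is convex on $[\varepsilon_0,\infty)$. It is strictly convex by the argument of Section 2.3. Using Eq. (8), we obtain for $V=br-c/r+d$

$$\boxed{E_{n+2,lm}-E_{n+1,lm}<E_{n+1,lm}-E_{nlm}} \tag{37}$$

for all $b>0$ and $c\ge0$, and for all $M,n,l,m,\lambda,\alpha,\beta$.

#### 4.1.3. A concave potential with increasing spacings

Concavity of the potential alone does not imply Eq. (37). Consider $-u''+V_Lu=\varepsilon u$ with $u(0)=0$ and the increasing concave potential

$$V_L(r)=\min\{r-L,\ \tau^3(r-L)\},\qquad 0<\tau<1. \tag{38}$$

Write $\mathrm{Ai}(-t)=\mathcal M(t)\sin\Xi(t)$ and $\mathrm{Bi}(-t)=\mathcal M(t)\cos\Xi(t)$. Then $\mathcal M'<0$ and $\Xi'>0$, while $\Xi'\to\infty$ and $\Xi''\to0$ as $t\to\infty$ [16].

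For $r>L$, the decaying solution is $\mathrm{Ai}(\tau(r-L)-\varepsilon/\tau^2)$. For $r<L$, it is proportional to $\mathcal M(t)\sin(\Xi(t)+\xi)$ with $t=\varepsilon+L-r$. Matching at $r=L$ defines a smooth function $\xi(\varepsilon)$, independent of $L$:

$$\Xi'(\varepsilon)\cot\big(\Xi(\varepsilon)+\xi\big)=-\frac{\mathcal M'(\varepsilon)}{\mathcal M(\varepsilon)}-\tau\,\frac{\mathrm{Ai}'(-\varepsilon/\tau^2)}{\mathrm{Ai}(-\varepsilon/\tau^2)}. \tag{39}$$

Let $\tau\to0$. Near $\varepsilon=1$, the zeros of $\mathrm{Ai}(-\varepsilon/\tau^2)$ and $\mathrm{Ai}'(-\varepsilon/\tau^2)$ alternate at distances $\frac\pi2\tau^3(1+o(1))$. By Eq. (39), the increments of $\xi$ between them tend alternately to $\xi_0$ and $\pi-\xi_0$, where

$$\cot\xi_0=-\frac{\mathcal M'(1)}{\mathcal M(1)\,\Xi'(1)}>0 .$$

Since $\xi_0\neq\pi/2$, the function $\xi$ is not convex for small $\tau$. Fix such a $\tau$ and a compact interval $I$ on which $\xi''<0$.

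The levels are the solutions of $\Xi(\varepsilon+L)+\xi(\varepsilon)\in\pi\mathbb Z$. For large $L$, this function is increasing and strictly concave on $I$, and its range is arbitrarily long. Hence $I$ contains arbitrarily many consecutive S-wave levels whose spacings strictly increase. This disproves the conjecture for concave potentials in Ref. [9].

### 4.2. Mass of heavy quarkonia

The meson mass is $m_q+m_{\bar q}+E_{nlm}$, so the laws above apply directly to masses. In the rest of Section 4, the levels involved are assumed to satisfy Eq. (21). With the values of $a$, $b$ and the quark masses in Ref. [4], and $\eta=1$, Eq. (25) guarantees this for $c\le1.9$ in charmonium and $c\le0.86$ in bottomonium. Both ranges contain the usual value $c\approx0.5$.

By Eq. (16), the energy depends on $m$ only through $|m|$. For $\lambda<1$, a multiplet therefore has exactly $l+1$ components. The $2l+1$ components of Ref. [4] come from using $m$ in place of $|m|$.

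For $l\ge1$ and $l<l_\lambda<l+1$, Eq. (22) with $n_1=n_2$ gives

$$\frac{E_{n,l+1,0}-E_{nl0}}{2(l+1)}<\frac{E_{nlm}-E_{nl0}}{l_\lambda(l_\lambda+1)-l(l+1)}<\frac{E_{nl0}-E_{n,l-1,0}}{2l}. \tag{40}$$

The $m=0$ levels are those of flat space. The splitting caused by the defect is thus enclosed by ordinary mass differences, with no potential or fractional parameter. For $n=0$, concavity in $\delta$ follows from the variational principle, but that argument does not apply to radial excitations.

In Ref. [4], the authors found a constant bottomonium spacing of about $0.38$ GeV. The measured spacings quoted there are $0.563$, $0.332$ and $0.225$ GeV, and they decrease as Eq. (23) requires. By Eq. (20), the true spacings for their fitted value $a=0.17776\ \mathrm{GeV}^3$ exceed $0.76$ GeV at $\eta=1$. Any fit that reproduces the 3S–2S spacing with their quark mass must have $\eta^2a<0.034\ \mathrm{GeV}^3$.

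In Ref. [6], the same potential was solved by series truncation, which restricts the couplings. In Ref. [20], the Birman-Schwinger operator was used to approximate the two lowest Cornell S-levels. In Ref. [14], integral equations were derived for the exact WKB periods of a class that contains Eq. (2), and spectra were computed numerically. In Ref. [21], a gap bound analogous to Eq. (20) was proved for a singular oscillator on a finite interval.

In Refs. [8, 9], decreasing S-wave spacings were established for the linear potential, and for small perturbations of the oscillator with $\frac{d}{dr}\big[r^5\frac{d}{dr}(V'/r)\big]<0$. They were conjectured for all monotone potentials with this sign. Equation (37) proves that conjecture for the Cornell potential and extends it to every angular momentum. The example in Eq. (38) does not contradict this second conjecture.

### 4.3. The radial expectation values

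With the measure $dr$, the Hellmann-Feynman theorem gives $\partial E/\partial\delta=\langle r^{-2}\rangle/2M$. By Eq. (22), $\langle r^{-2}\rangle$ decreases strictly with $l_\lambda$ for every $n$. For $m\ne0$, it therefore decreases as the defect becomes stronger. For $l\ge1$, comparing the tangent with the two neighbouring chords gives

$$\frac{M}{l+1}\big(E_{n,l+1,0}-E_{nl0}\big)<\langle r^{-2}\rangle_{nl0}<\frac Ml\big(E_{nl0}-E_{n,l-1,0}\big). \tag{41}$$

### 4.4. Thermodynamic properties of heavy quarkonia

Fix $l$ and $m$, take $a>0$, and let $Z=\sum_ne^{-\beta_sE_n}$, where $\beta_s$ is the inverse temperature. Equations (20) and (23) give $E_k+2\Omega j<E_{k+j}\le E_k+j\,\Delta E_k$ for $j\ge1$. Summing the geometric series, we obtain for every $k\ge0$

$$\frac{e^{-\beta_sE_k}}{1-e^{-\beta_s\Delta E_k}}<Z-\sum_{n<k}e^{-\beta_sE_n}<\frac{e^{-\beta_sE_k}}{1-e^{-2\beta_s\Omega}}. \tag{42}$$

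A finite number of levels thus encloses $Z$ and the free energy $-\beta_s^{-1}\ln Z$. The ratio of the two bounds is at most $\Delta E_k/2\Omega$, so it tends to one as $k\to\infty$, uniformly in the temperature. Equation (42) replaces the closed form of Ref. [4], which relies on equal spacing.

## 5. Conclusion

We obtained an exact energy equation for the fractional extended Cornell model in a cosmic-string background. It contains the ENU formula as a special case and holds for all levels and all Coulomb strengths. The monotonicity of its phase shows that every radial spacing exceeds $2\Omega$. The convexity of the phase shows that the masses are jointly concave in $n$ and $l_\lambda(l_\lambda+1)$ above the threshold in Eq. (21).

For the Cornell potential, the radial spacings decrease with no restriction on the couplings or quantum numbers. For general concave potentials they need not decrease.

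Two questions remain open for the finitely many levels that a very strong Coulomb term can push below the threshold. These are the joint concavity and, when $a>0$, the decrease of the spacings. Spin forces and torsion were not included, and no new fit to the data was made.
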